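\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\mlt}{\mathrm{mlt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\cyc}{cyc}
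\DeclareMathOperator{\tail}{tail}

\title[Exact thresholds for coloured directed models]{Exact maximum likelihood thresholds for coloured directed Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An RDAG model is a Gaussian model on a directed acyclic graph in which vertices or edges of equal colour share a parameter. For compatible colourings, Makam, Reichenbach and Seigal bounded the number of samples needed for the maximum likelihood estimate to exist and to be unique, and asked for exact formulae. We give such formulae, in terms of symmetric functions of the coloured graph. The formula for existence holds for every colouring. The formulae have exponentially many terms, and we identify the obstacle to shorter ones: computing either threshold is equivalent to symbolic determinant identity testing, as is approximating the existence threshold within any constant factor. For compatible colourings we approximate the uniqueness threshold within a logarithmic factor in polynomial time. We also determine when the likelihood is bounded for coloured graphs with cycles.
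\end{abstract}

\maketitle

\section*{Introduction}

Equating parameters in a statistical model reduces the amount of data needed to fit it. Makam, Reichenbach and Seigal~\cite{MRS} studied this effect for Gaussian models on directed acyclic graphs (DAGs). In their \emph{RDAG models}, edges of one colour share a regression coefficient and vertices of one colour share an error variance. The effect is measured by two thresholds: $\mlt_e$ and $\mlt_u$ are the least numbers of samples for which the maximum likelihood estimate (MLE) almost surely exists, and almost surely exists uniquely.

The results of~\cite{MRS} require the colouring to be \emph{compatible}, meaning that edges of one colour point to vertices of one colour. If, in addition, no edge joins two vertices of the same colour, then~\cite[Theorem~5.3]{MRS} gives
\begin{equation}\label{eq:old}
\max_{s:\,\alpha_s\ge2}\Big\lfloor \frac{r_s-1}{\alpha_s-1}\Big\rfloor+1\le \mlt_e\le \max_s\Big\lfloor\frac{\beta_s}{\alpha_s}\Big\rfloor+1\le\mlt_u\le\max_s(\beta_s+2-r_s).
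\end{equation}
Here $\alpha_s$ counts the vertices of colour $s$, $\beta_s$ counts the colours of edges into them, and $r_s$ is the generic rank of their regressors for one sample. Three questions are left open there: to find the exact thresholds~\cite[Problem~5.4]{MRS}, to remove compatibility, and to allow cycles. We address all three. One small model will illustrate the results.

\begin{example}\label{ex:run}
Consider the equations
\[
y_1=\mu y_2+\lambda y_3+\nu y_4+\epsilon_1,\qquad y_2=\lambda y_4+\epsilon_2,\qquad y_3=\mu y_4+\epsilon_3,\qquad y_4=\epsilon_4,
\]
where $\epsilon_1$ and $\epsilon_4$ have the same variance. The vertex colour classes are $\{1,4\}$, $\{2\}$, $\{3\}$, and the edge colours are $\lambda,\mu,\nu$. The colouring is not compatible. Without colours, the MLE needs four samples to exist. With colours it needs two. Two samples also determine $\lambda,\mu,\nu$ from the fitted values, and yet the MLE is non-unique with positive probability.
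\end{example}

For uncoloured directed graphs, with or without cycles, the likelihood is almost surely bounded exactly when the sample size exceeds the maximum in-degree~\cite{DFKP}. Markov properties and identifiability of coloured DAG models are studied in~\cite{BKMS}, and thresholds of coloured undirected models in~\cite{HKS}. We know of no earlier improvement of~\eqref{eq:old}.

Our main result is Theorem~\ref{thm:main}. It gives $\mlt_e$ exactly for every coloured DAG, and $\mlt_u$ exactly for every compatible colouring, with edges inside colour classes allowed. This answers~\cite[Problem~5.4]{MRS}. The thresholds are read from the leading monomials of symmetric functions defined by a signed count in the graph. In particular, $\mlt_u$ is the first positive integer that is not a root of an explicit graph polynomial, much like the chromatic number. The extension to all colourings rests on Theorem~\ref{thm:exist}.

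One would prefer a formula that can be evaluated in polynomial time, or a min--max formula. Theorem~\ref{thm:hard} shows that a polynomial-time formula exists if and only if symbolic determinant identity testing can be derandomised. Either kind of formula would imply new circuit lower bounds. So would polynomial-time bounds on $\mlt_e$ that are always within a constant factor of each other. On the positive side, Theorem~\ref{thm:log} gives polynomial-time bounds on $\mlt_u$ that differ by a logarithmic factor, and shows that this factor cannot be removed from them.

Theorem~\ref{thm:cycles} decides boundedness of the likelihood for every coloured directed graph and every sample. Theorem~\ref{thm:cyccomp} gives the corresponding threshold for compatible colourings.

Some questions remain. For non-compatible colourings we only bound $\mlt_u$; Example~\ref{ex:nonunique} shows that the natural rank criterion is false. For graphs with cycles we treat boundedness, as in~\cite{DFKP}, and not attainment of the supremum.

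\section{Preliminaries}

\subsection{Coloured graphs and their models}
Let $\Gcal$ be a directed graph on $[m]$ without loops or repeated edges. Let $c$ colour its vertices and edges, using disjoint sets of colours. The letter $s$ always denotes a vertex colour. We write $P_s$ for the diagonal $0/1$ matrix that selects the $\alpha_s$ vertices of colour $s$.

Let $\Lcal$ be the space of $m\times m$ matrices $\Lambda$ such that $\lambda_{ij}=0$ unless $j\to i$ is an edge, and edges of equal colour have equal entries. The model on $(\Gcal,c)$ consists of the centred Gaussians with concentration matrix
\[
\Psi=(\id-\Lambda)\T\Omega^{-1}(\id-\Lambda),\qquad \Omega=\sum_s\omega_sP_s,
\]
where $\Lambda\in\Lcal$, $\id-\Lambda$ is invertible, and all $\omega_s>0$. Except in Section~\ref{sec:cycles}, the graph is acyclic. Then $\det(\id-\Lambda)=1$, and $\Psi$ determines $(\Lambda,\Omega)$ by uniqueness of the LDL decomposition.

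\subsection{Matrix spaces}
An \emph{arrow} is an edge of $\Gcal$ or a formal loop $i\to i$, which gets the colour $c(i)$. The arrow $j\to i$ has \emph{head} $i$ and \emph{tail} $j$, and corresponds to the matrix position $(i,j)$. Let $T_s$ be the set of colours of arrows whose head has colour $s$. It consists of $s$ and $\beta_s$ edge colours. For $t\in T_s$, let $A_{s,t}$ be the $0/1$ matrix of the arrows of colour $t$ whose head has colour $s$. These matrices have disjoint supports, and $A_{s,s}=P_s$. We set
\[
\Acal_s=\mathrm{span}\{A_{s,t}:t\in T_s\},\qquad \Lcal_s=\mathrm{span}\{A_{s,t}:t\in T_s\setminus\{s\}\}=P_s\Lcal .
\]
The colouring is compatible if and only if $\Lcal=\bigoplus_s\Lcal_s$.

A sample matrix $Y\in\RR^{m\times n}$ has the $n$ samples as columns; its rows are $Y^{(1)},\dots,Y^{(m)}$. Define
\[
K_s(Y)=\{a\in\Acal_s:aY=0\}.
\]
This is the left kernel of the augmented sample matrix $M_{Y,s}$ of~\cite{MRS}. That matrix has one row for each $t\in T_s$, listing the entries of $A_{s,t}Y$ in the rows of colour $s$. Deleting the row $t=s$ gives $M'_{Y,s}$, whose generic rank for $n=1$ is $r_s$.

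\subsection{Maximum likelihood estimation}
Put $\zeta_s(\Lambda)=\|P_s(\id-\Lambda)Y\|^2$. Up to constants, the log-likelihood is
\[
\ell_Y(\Psi)=\log\det\Psi-\tfrac1n\tr(\Psi YY\T)=\log\det(\id-\Lambda)^2-\sum_s\Big(\alpha_s\log\omega_s+\frac{\zeta_s(\Lambda)}{n\omega_s}\Big).
\]
Fix $\Lambda$. If some $\zeta_s(\Lambda)$ is zero, then $\ell_Y\to\infty$ as $\omega_s\to0$. Otherwise the unique best variances are $\omega_s=\zeta_s(\Lambda)/(n\alpha_s)$, and
\begin{equation}\label{eq:profile}
\max_\Omega\ell_Y=\log\frac{\det(\id-\Lambda)^2}{\prod_s\zeta_s(\Lambda)^{\alpha_s}}+\text{const}.
\end{equation}
The thresholds $\mlt_b,\mlt_e,\mlt_u$ are the least $n\ge1$ such that, for almost all $Y\in\RR^{m\times n}$, the function $\ell_Y$ is bounded above, has a maximiser, and has exactly one maximiser, respectively.

\section{MLE: existence and uniqueness without compatibility}

For compatible colourings, parts (a) and (b) below are in~\cite[Theorem~4.4]{MRS}. That theorem also states that, for such colourings,
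\begin{equation}\label{eq:unique}
\text{the MLE exists uniquely}\iff K_s(Y)=0\text{ for all }s .
\end{equation}
Without compatibility, the likelihood no longer splits into separate regressions. The existence criterion nevertheless survives.

\begin{theorem}\label{thm:exist}
Let $(\Gcal,c)$ be any coloured DAG and let $Y\in\RR^{m\times n}$.
\begin{itemize}
\item[(a)] If $K_s(Y)\not\subseteq\Lcal_s$ for some $s$, then $\ell_Y$ is unbounded above.
\item[(b)] If $K_s(Y)\subseteq\Lcal_s$ for all $s$, then an MLE exists.
\item[(c)] If the MLE is unique, then $\Lambda\mapsto\Lambda Y$ is injective on $\Lcal$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $P_s\Lcal=\Lcal_s$, the function $\zeta_s$ has a zero if and only if $K_s(Y)\not\subseteq\Lcal_s$. This gives~(a).

In case (b), each $\zeta_s$ is a squared norm on an affine space that avoids the origin, so it has a positive lower bound. Hence, for some $C>0$,
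\[
\prod_s\zeta_s(\Lambda)^{\alpha_s}\ge C\sum_s\zeta_s(\Lambda)=C\|Y-\Lambda Y\|^2 .
\]
The left side is a continuous function of $\Lambda Y\in\Lcal Y$ that tends to infinity with $\|\Lambda Y\|$. So it attains its minimum, and~\eqref{eq:profile} gives (b). Part (c) holds because $\ell_Y$ depends on $\Lambda$ only through $\Lambda Y$.
\end{proof}

For compatible colourings, the conditions in (b) and (c) together give uniqueness. In general, shared coefficients with unequal variances can produce several local maxima, as in the Behrens--Fisher problem~\cite{BHR}. One might expect ties between them to have probability zero. This is false.

\begin{example}\label{ex:nonunique}
Take Example~\ref{ex:run} with $n=2$. Multiplying $Y$ on the right by a rotation and a positive scalar does not change the optimal $\Lambda$. So, for almost all $Y$, we may assume that $Y^{(4)}=(1,0)$ and $Y^{(i)}=(v_i,w_i)$ with $w_2w_3\ne0$. Then no $\zeta_s$ has a zero, so an MLE exists. Also $\Lambda Y=0$ forces $\lambda=\mu=\nu=0$.

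Substitute $\lambda=v_2+w_2p$ and $\mu=v_3+w_3q$, and put $b=w_2w_3$ and $h=w_1-v_3w_2-v_2w_3$. The best $\nu$ cancels the first coordinate of the residual at vertex~$1$. What remains of $\prod_s\zeta_s^{\alpha_s}$ is $b^2F(p,q)$, where
\begin{align*}
F(p,q)&=(1+p^2)(1+q^2)\big(1+(h-b(p+q))^2\big)^2\\
&=\big((p+q)^2+(1-pq)^2\big)\big(1+(h-b(p+q))^2\big)^2 .
\end{align*}
Consider the non-empty open set of samples with $b>2$ and $3b<h<4b$. A point with $p+q=h/b$ and $pq=1$ has $F<16$. Every point with $p+q\le2$ has $F>25$. So a minimiser has $p+q>2$. Such a sum can be realised with $pq=1$, so a minimiser has $pq=1$, and hence $p\neq q$. Since $F$ is symmetric, there are at least two MLEs.
\end{example}

Uniqueness does not pass automatically from a model to a submodel. Even so, a colouring never raises the uniqueness threshold above that of the uncoloured DAG.

\begin{proposition}\label{prop:unique}
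Let $(\Gcal,c)$ be any coloured DAG. The MLE exists uniquely for almost all $Y\in\RR^{m\times n}$ in each of the following cases.
\begin{itemize}
\item[(i)] The number $n$ exceeds the maximum in-degree of $\Gcal$.
\item[(ii)] The vertex colours can be ordered so that every edge points to a strictly earlier colour, and $K_s(Y)=0$ for all $s$ and generic $Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Partition the vertices into blocks $J$: single vertices in case (i), and colour classes in case (ii). Order the blocks so that every edge points to an earlier block. Let $P_J$ be the coordinate projection onto $J$, and $\omega_J$ the variance on $J$. For $Y$ in an open set $O$ of full measure, the map $b\mapsto bY$ is injective on each space $\RR P_J+P_J\Lcal$. In particular no $\zeta_s$ has a zero, so an MLE exists for $Y\in O$.

We use the envelope argument. The function $Y\mapsto\min_\Lambda\prod_s\zeta_s^{\alpha_s}$ is semialgebraic and positive on $O$. Hence $\phi(Y)=\max_\Psi\ell_Y(\Psi)$ is differentiable at almost every $Y\in O$. Let $\Psi$ be an MLE at such a point $Y$. The non-negative function $Z\mapsto\phi(Z)-\ell_Z(\Psi)$ vanishes at $Y$, so $\nabla\phi(Y)=-\frac2n\Psi Y$. Thus all MLEs have the same product $\Psi Y$.

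It remains to recover $\Psi$ from $\Psi Y$. Put $b_J=\omega_J^{-1}P_J(\id-\Lambda)$, so that $\Psi=\sum_J\omega_Jb_J\T b_J$. The ordering of the blocks gives
\[
P_J\Psi Y=b_JY+\sum_{J'<J}\omega_{J'}P_Jb_{J'}\T b_{J'}Y .
\]
If the earlier $b_{J'}$ and $\omega_{J'}$ are known, this determines $b_JY$. By injectivity it determines $b_J$, whose diagonal gives $\omega_J$. Induction finishes the proof.
\end{proof}

\section{Exact maximum likelihood thresholds}

Let $x_1,x_2,\dots$ be variables and let $p_k=\sum_ix_i^k$. For a permutation $\pi$ with $\cyc(\pi)$ cycles, of lengths $k_1,k_2,\dots$, put $p_\pi=p_{k_1}p_{k_2}\cdots$. We write $\lm$ for the leading monomial in the lexicographic order with $x_1>x_2>\cdots$.

\begin{definition}\label{def:X}
Fix a vertex colour $s$ and a subset $T\subseteq T_s$. For permutations $\sigma,\tau$ of $T$, let $w(\sigma,\tau)$ be the number of ways to choose, for each $t\in T$, two arrows $f_t,g_t$ of colour $t$ (possibly equal) with heads of colour $s$, such that for all $t$
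\begin{equation}\label{eq:match}
f_t\text{ and }g_{\sigma(t)}\text{ have the same head,}\qquad f_t\text{ and }g_{\tau(t)}\text{ have the same tail.}
\end{equation}
Define the symmetric function
\begin{equation}\label{eq:X}
X=\sum_{\sigma,\tau}\sgn(\sigma)\,w(\sigma,\tau)\,p_{\sigma^{-1}\tau},
\end{equation}
with $X=1$ if $T$ is empty. We denote it by $X_s$ when $T=T_s$, and by $X_s'$ when $T=T_s\setminus\{s\}$. For $T=T_s$ we also define the polynomial
\[
\chi_s(n)=\sum_{\sigma,\tau}\sgn(\sigma)\,w(\sigma,\tau)\,n^{\cyc(\sigma^{-1}\tau)} .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $(\Gcal,c)$ be a coloured DAG. For each $s$, the functions $X_s$ and $X_s'$ are non-zero, and $\lm(X_s)/\lm(X_s')$ is a single variable. Let $n_e(s)$ be its index, and let $n_u(s)$ be the number of distinct variables in $\lm(X_s)$.
\begin{itemize}
\item[(a)] For every colouring, $\mlt_b=\mlt_e=\max_sn_e(s)$.
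\item[(b)] For every compatible colouring,
\[
\mlt_u=\max_sn_u(s)=\min\Big\{n\ge1:\ \prod_s\chi_s(n)\ne0\Big\}.
\]
\end{itemize}
\end{theorem}

\begin{example}
In Example~\ref{ex:run}, the class $\{2\}$ receives one loop and one edge. Their tails differ, so $w(\sigma,\tau)$ is $1$ if $\tau$ is the identity and $0$ otherwise. Hence $X_s=p_1^2-p_2=2x_1x_2+\cdots$ and $X_s'=p_1$, which gives $n_e(s)=2$. The class $\{3\}$ is the same. For $\{1,4\}$ the count gives $X_s=8x_1^2x_2x_3+\cdots$ and $X_s'=6x_1x_2x_3+\cdots$, so $n_e(s)=1$. Therefore $\mlt_e=2$.
\end{example}

\begin{remark}
Suppose that no edge joins two vertices of colour $s$, and write $\lm(X_s')=\prod_kx_k^{\kappa_k}$. By Lemma~\ref{lem:lead}, $\kappa$ is a partition of $\beta_s$ with $\kappa_1=r_s$. The top row of $M_{Y,s}$ is now independent of the other rows. So $n_e(s)$ is the first $k$ with $\kappa_k<\alpha_s$, and $n_u(s)$ is the larger of $n_e(s)$ and the number of parts of $\kappa$. The bounds~\eqref{eq:old} follow by keeping only the size and the first part of $\kappa$.
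\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

We work with an arbitrary space $\Bcal\subseteq\RR^{m\times m}$ with basis $B_1,\dots,B_d$. Define $X_\Bcal$ by~\eqref{eq:X}, where now
\[
w(\sigma,\tau)=\sum\ \prod_{t=1}^dB_t(f_t)B_t(g_t)
\]
and the sum is over all matrix positions $f_t,g_t$ that satisfy~\eqref{eq:match}. With the bases $A_{s,t}$ we get $X_{\Acal_s}=X_s$ and $X_{\Lcal_s}=X_s'$.

Let $\rk_n\Bcal$ be the dimension of $\Bcal Y$ for generic $Y\in\RR^{m\times n}$. Then $\rk_0\Bcal=0$, and $\rk_n\Bcal=d$ for $n\ge m$. The increments of this sequence are classical; they are the Cartan characters of a tableau~\cite{EDS}. The next lemma computes them. Related symmetric functions, for subspace arrangements, appear in~\cite{Der}.

\begin{lemma}\label{lem:lead}
We have $X_\Bcal\neq0$ and $\lm(X_\Bcal)=\prod_kx_k^{\kappa_k}$, where $\kappa_k=\rk_k\Bcal-\rk_{k-1}\Bcal$. These exponents are weakly decreasing. Moreover, $X_\Bcal$ is non-zero at $x_1=\dots=x_n=1$, $x_{n+1}=\dots=0$ if and only if $\rk_n\Bcal=d$.
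\end{lemma}

\begin{proof}
Let $Y$ be an $m\times n$ matrix of independent standard complex Gaussians. Let $M$ be the $d\times mn$ matrix with entry $(B_tY)_{ik}$ in row $t$ and column $(i,k)$. Let $D$ be diagonal, with entry $x_k$ at $(i,k)$. We claim that
\begin{equation}\label{eq:wick}
\EE\det(MDM^*)=X_\Bcal(x_1,\dots,x_n,0,\dots).
\end{equation}
Indeed,
\[
\det(MDM^*)=\sum_\sigma\sgn(\sigma)\prod_t\sum_{i,k}x_k(B_tY)_{ik}\overline{(B_{\sigma(t)}Y)_{ik}} .
\]
A term of the full expansion is given by $\sigma$, by labels $k_t\in[n]$, and by positions $f_t,g_t$ satisfying the head condition in~\eqref{eq:match}. The term is
\[
\sgn(\sigma)\prod_tB_t(f_t)B_t(g_t)\,x_{k_t}\,Y_{\tail f_t,\,k_t}\,\overline{Y_{\tail g_{\sigma(t)},\,k_t}} .
\]
By Wick's formula, the expectation of the product of the entries of $Y$ and $\overline Y$ is the number of permutations $\pi$ with $\tail f_t=\tail g_{\sigma\pi(t)}$ and $k_t=k_{\pi(t)}$ for all $t$. Put $\tau=\sigma\pi$. Summing $\prod_tx_{k_t}$ over the labellings that are constant on the cycles of $\pi$ gives $p_\pi$. This proves~\eqref{eq:wick}.

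By the Cauchy--Binet formula, the left side of~\eqref{eq:wick} equals
\[
\sum_C\EE|\det M_C|^2\prod_{(i,k)\in C}x_k ,
\]
where $C$ runs over the sets of $d$ columns. There is no cancellation in this sum. A set $C$ contributes exactly when $\det M_C$ is a non-zero polynomial in $Y$, that is, when its columns are independent for generic $Y$. This proves the last assertion.

Now take $n\ge\max(m,d)$, so that the generic rank of $M$ is $d$ and the specialisation retains $\lm(X_\Bcal)$. For each $k$, a column basis has at most $\rk_k\Bcal$ columns from the first $k$ samples. The greedy basis, built one sample at a time, attains all these bounds at once. Its monomial is $\prod_kx_k^{\kappa_k}$, which is therefore the leading one. The exponents decrease weakly because $X_\Bcal$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $\Bcal'\subsetneq\Bcal$ be a subspace. Then $\lm(X_\Bcal)/\lm(X_{\Bcal'})$ is a monomial of degree $\dim\Bcal-\dim\Bcal'$. Let $k$ be the largest index of a variable in it. The inclusion
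\[
\{b\in\Bcal:bY=0\}\subseteq\Bcal'
\]
holds for generic $Y\in\RR^{m\times n}$ if $n\ge k$, and fails for generic $Y$ if $n<k$.
\end{lemma}

\begin{proof}
Take a generic sequence of samples, and let $K_n\subseteq\Bcal$ be the subspace that annihilates the first $n$ of them. Then
\[
\delta_n:=\rk_n\Bcal-\rk_n\Bcal'=\dim\Bcal-\dim(\Bcal'+K_n).
\]
The spaces $K_n$ decrease from $\Bcal$ to $0$. So $\delta_n$ increases weakly from $0$ to $\dim\Bcal-\dim\Bcal'$, and it takes this final value exactly when $K_n\subseteq\Bcal'$. By Lemma~\ref{lem:lead}, the quotient of leading monomials is $\prod_nx_n^{\delta_n-\delta_{n-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:quot} to the hyperplane $\Lcal_s\subset\Acal_s$. The quotient is a single variable, and generically $K_s(Y)\subseteq\Lcal_s$ if and only if $n\ge n_e(s)$. Theorem~\ref{thm:exist} now gives (a).

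By Lemma~\ref{lem:lead}, generically $K_s(Y)=0$ if and only if $n\ge n_u(s)$. This holds if and only if $\chi_s(n)\neq0$, since $\chi_s(n)$ is the specialisation of $X_s$ in that lemma. Part (b) follows from~\eqref{eq:unique}.
\end{proof}

\section{Bounds computable in polynomial time}

For a matrix space $\Bcal$, let $\Bcal\RR^m$ be the sum of the images of its elements. Put
\[
\rho=\max_s\ \max_{0\ne\Bcal\subseteq\Acal_s}\frac{\dim\Bcal}{\dim\Bcal\RR^m},\qquad\beta=\max_s\beta_s .
\]
Taking $\Bcal=\Acal_s$ shows that $\lceil\rho\rceil$ is at least the lower bound for $\mlt_u$ in~\eqref{eq:old}.

\begin{theorem}\label{thm:log}
For every DAG with a compatible colouring,
\[
\lceil\rho\rceil\le\mlt_u\le1+(\rho+1)\ln(\beta+1),
\]
and $\lceil\rho\rceil$ is computable in deterministic polynomial time. The logarithm is necessary: for every $k\geq2$ there is such a DAG with $\rho\le2$, $\beta<4^k$ and $\mlt_u\ge k$.
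\end{theorem}

The upper bound uses the maximal rank argument of Flanders~\cite{Fla}, which also underlies the greedy approximation of the rank of a matrix space in~\cite{BJP}.

\begin{proof}
If $K_s(Y)=0$, then $b\mapsto bY$ embeds each $\Bcal\subseteq\Acal_s$ in $(\Bcal\RR^m)^n$. So $n\ge\rho$, which is the lower bound.

For the upper bound, let $K\subseteq\Acal_s$ be a subspace. Choose $y\in\RR^m$ that maximises $r=\dim Ky$, and put $K'=\{b\in K:by=0\}$. We claim that $K'\RR^m\subseteq Ky$. Otherwise take $b\in K'$ and $z\in\RR^m$ with $bz\notin Ky$, and a basis $b_1y,\dots,b_ry$ of $Ky$. For small $\varepsilon\ne0$, the vectors $b_i(y+\varepsilon z)$ and $b(y+\varepsilon z)=\varepsilon bz$ are independent. This contradicts the choice of $y$. The claim gives $\dim K'\le\rho r=\rho(\dim K-\dim K')$, so
\[
\dim K'\le\frac{\rho}{\rho+1}\dim K\le e^{-1/(\rho+1)}\dim K .
\]
Start from $K=\Acal_s$ and iterate. After $n>(\rho+1)\ln(\beta+1)$ steps we have a sample matrix with $K_s(Y)=0$. The same then holds for generic $Y$, and~\eqref{eq:unique} applies.

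Given rational matrices $C_1,\dots,C_l$, one can decide in deterministic polynomial time whether some real subspace $U$ satisfies $\dim\sum_iC_iU<\dim U$. This is the non-commutative rank problem~\cite{GGOW,IQS}. Apply it to the maps $\Acal_s\to\RR^{m\times n}$, $b\mapsto bE$, where $E$ runs over the $m\times n$ matrix units. The images of a subspace $\Bcal$ span $(\Bcal\RR^m)^n$. So we can decide whether $\rho\le n$, for each $n\le\beta+1$.

For the last assertion, take black vertices $1,\dots,k$, and one blue vertex for each monomial $\nu$ of degree $k-1$ in $z_1,\dots,z_k$. Include every edge $j\to\nu$, with colour $z_j\nu$. For $s$ blue,
\[
\beta_s=\binom{2k-1}{k}=\frac{2k-1}{k}\,\alpha_s<\min(4^k,2\alpha_s).
\]
If $n<k$, there is $\xi\in\RR^k\setminus\{0\}$ with $\sum_j\xi_jY^{(j)}=0$. Giving each edge colour $\mu$ the value $\mu(\xi)$ defines a non-zero $\Lambda$ with $\Lambda Y=0$. Hence $\mlt_u\ge k$.

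To bound $\rho$, it suffices to consider $\Bcal\subseteq\Acal_s$ for $s$ blue. If $\Bcal\not\subseteq\Lcal_s$, then $\dim\Bcal\RR^m=\alpha_s$ and $\dim\Bcal\le\beta_s+1\le2\alpha_s$. If $\Bcal\subseteq\Lcal_s$, let $S$ be the set of leading monomials of its non-zero elements $b=(b_\mu)$, so that $|S|=\dim\Bcal$. Column $j$ of $b$ is $(b_{z_j\nu})_\nu$. It has leading monomial $\mu/z_j$ whenever $z_j$ divides the leading monomial $\mu$ of $b$. Let $S'$ be the set of all these quotients. Then $\dim\Bcal\RR^m\ge|S'|$, and
\[
k|S|=\sum_{\mu\in S}\sum_j\deg_{z_j}\mu\le\sum_{\nu\in S'}\sum_j(\deg_{z_j}\nu+1)=(2k-1)|S'| .
\]
Hence $\rho\le2$.
\end{proof}

\section{The complexity of the thresholds}

\emph{Symbolic determinant identity testing} (SDIT) asks whether a square matrix of affine linear forms with integer coefficients has determinant identically zero. No deterministic polynomial-time algorithm is known. In~\cite[Section~5]{MRS} the thresholds are computed by a randomised rank test. We show that they capture the full difficulty of that test.

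\begin{theorem}\label{thm:hard}
Fix $N\ge1$. From an instance $B$ of SDIT one can construct, in polynomial time, two compatibly coloured DAGs $\Gcal_1$ and $\Gcal_2$ such that
\[
\mlt_u(\Gcal_1)=1\iff\det B\ne0,\qquad\quad
\mlt_e(\Gcal_2)=\begin{cases}1&\text{if }\det B=0,\\ N+1&\text{if }\det B\ne0.\end{cases}
\]
Both have two vertex colours, and all their edges go from one class to the other. Conversely, the numbers $n_e(s)$ and $n_u(s)$ of any coloured DAG are computable in polynomial time with an oracle for SDIT.
\end{theorem}

Kabanets and Impagliazzo~\cite{KI} proved the following: if SDIT lies in nondeterministic subexponential time, then $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or the permanent has no arithmetic formulae of polynomial size. Together with Theorem~\ref{thm:hard}, this gives the next statement.

\begin{corollary}\label{cor:KI}
Suppose that one of the following holds for compatibly coloured DAGs.
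\begin{itemize}
\item[(i)] The property $\mlt_u\ge2$ is in $\mathrm{NP}$.
\item[(ii)] For some constant $N$, a property in $\mathrm{NP}$ holds whenever $\mlt_e=1$ and fails whenever $\mlt_e>N$.
\end{itemize}
Then $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or the permanent has no arithmetic formulae of polynomial size.
\end{corollary}

A min--max formula with efficiently checkable witnesses would give (i) or (ii), according to the threshold it describes. A polynomial-time approximation of $\mlt_e$ within a constant factor would give (ii). We do not know whether $\mlt_u$ is also hard to approximate within every constant factor.

\subsection{Proof of Theorem~\ref{thm:hard}}

Call a square matrix \emph{simple} if each entry is zero or a variable, no variable occurs twice in one column, and no row is zero. The following lemma is a variant of the standard linearisation by Schur complements; compare~\cite{Val}.

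\begin{lemma}\label{lem:simple}
SDIT reduces in polynomial time to its restriction to simple matrices.
\end{lemma}

\begin{proof}
Multiply the constant terms by a new variable, so that all entries are linear forms. This does not affect whether the determinant vanishes. For a square matrix $B'$, a linear form $h$, an integer $q$ and a new variable $v$, we have
\[
\det\begin{pmatrix}B'&he_t\\-qv\,e_i\T&v\end{pmatrix}=v\det\big(B'+qh\,e_te_i\T\big).
\]
So we may remove a term $qh$ from position $(t,i)$ at the cost of one new row and column.

First use $q=2$. Write a term $kz$ with $|k|\ge2$ as $2k'z+\varepsilon z$, where $|k'|=\lfloor|k|/2\rfloor$ and $|\varepsilon|\le1$. Remove $2k'z$, and regard the new entry $-2v$ as $-v-v$. After polynomially many steps, every entry is a sum of polynomially many terms of the form $\pm z$.

Next remove each of these terms $g$, using $q=-1$ and $h=-g$. The old column gains a new variable in a new row. The new column contains only $-g$ and $v$. If $-g$ has a minus sign, remove it in the same way once more. Now all entries are zero or variables, and the variables in each column are distinct. If some row is zero, the determinant vanishes, and we output $\left(\begin{smallmatrix}z_1&0\\z_2&0\end{smallmatrix}\right)$ instead.
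\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemma~\ref{lem:simple}, we may assume that $B$ is a simple $d\times d$ matrix in the variables $z_1,\dots,z_l$. In both graphs, all edges go from black to blue vertices. The black class has $n_e=n_u=1$, so only the blue class $s$ matters.

The graph $\Gcal_1$ has black vertices $j\in[l]$ and blue vertices $i\in\{0,1,\dots,d\}$. There is an edge $j\to i$ of colour $t$ whenever $B_{ti}=z_j$. Since $B$ is simple, no edge is repeated and every colour $t\in[d]$ occurs. The blue vertex $0$ is isolated. For one sample, with value $y_0$ at this vertex and values $y\in\RR^l$ at the black vertices,
\[
M_{Y,s}=\begin{pmatrix}y_0&*\\0&B(y)\end{pmatrix}.
\]
This matrix is generically invertible if and only if $\det B\ne0$. By~\eqref{eq:unique}, this proves the claim about $\Gcal_1$.

The graph $\Gcal_2$ has black vertices $(a,j)\in[N]\times[l]$ and blue vertices $\mathbf i=(i_1,\dots,i_N)\in[d]^N$. Whenever $B_{t,i_a}=z_j$, there is an edge $(a,j)\to\mathbf i$ of colour
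\[
(a;\,i_1,\dots,i_{a-1},t,i_{a+1},\dots,i_N).
\]
Thus $\alpha_s=d^N$ and $\beta_s=Nd^N$. For one sample, with black values $y^1,\dots,y^N\in\RR^l$, the matrix $M'_{Y,s}$ is the vertical stack of the $N$ square matrices
\[
\id\otimes\dots\otimes B(y^a)\otimes\dots\otimes\id\qquad(a\in[N],\ B\text{ in factor }a).
\]
For $n$ samples, we place $n$ such stacks side by side. Blue vertices have no children, so the top row of $M_{Y,s}$ is independent of $M'_{Y,s}$. By Theorem~\ref{thm:exist}, the MLE exists almost surely if and only if the generic rank of $M'_{Y,s}$ is less than $nd^N$.

Suppose $\det B=0$, and choose non-zero vectors $v_a\in\ker B(y^a)$. The whole stack annihilates $v_1\otimes\dots\otimes v_N$. So its rank is less than $d^N$, and $\mlt_e=1$.

Suppose instead that $B(y^*)$ is invertible for some $y^*$. Take $N$ samples, where sample $k$ has $y^k=y^*$ and $y^a=0$ for $a\ne k$. Then $M'_{Y,s}$ is block diagonal and invertible. So the generic rank is $nd^N$ for all $n\le N$. For $n=N+1$ the rank is at most $\beta_s<nd^N$. Hence $\mlt_e=N+1$.

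For the converse, Lemma~\ref{lem:lead} expresses $n_e(s)$ and $n_u(s)$ through the generic ranks of $M_{Y,s}$ and $M'_{Y,s}$ for $n\le m$. A symbolic $a\times b$ matrix $M$ has rank at least $r$ if and only if $\det\left(\begin{smallmatrix}M&U\\V&0\end{smallmatrix}\right)\neq0$, where $U$ and $V$ are matrices of new variables of sizes $a\times(a-r)$ and $(b-r)\times b$. This is an instance of SDIT.
\end{proof}

\section{Graphs with cycles}\label{sec:cycles}

We now allow directed cycles. The numerator in~\eqref{eq:profile} is then no longer constant, and it may vanish together with the denominator. Put $\Acal=\RR\,\id+\Lcal$. For a set $S$ of vertex colours, define
\[
\alpha_S=\sum_{s\in S}\alpha_s,\qquad Z_S(Y)=\{a\in\Acal:P_saY=0\text{ for all }s\in S\}.
\]

\begin{theorem}\label{thm:cycles}
Let $(\Gcal,c)$ be any coloured directed graph and let $Y\in\RR^{m\times n}$. Then $\ell_Y$ is bounded above if and only if, for every $S$, every $b\in Z_S(Y)$ and every $a\in\Acal$, the polynomial $\det(b+\varepsilon a)$ is divisible by $\varepsilon^{\alpha_S}$.
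\end{theorem}

\begin{example}
Take two disjoint $2$-cycles, each forming one vertex colour class. Colour the two edges of each cycle $\lambda$ and $\mu$. On $\Acal$, with diagonal entry $x$, the determinant is $(x^2-\lambda\mu)^2$. Let $Y$ be one generic sample. For a single class $S$, the space $Z_S(Y)$ is a line on which $x^2=\lambda\mu$. For both classes together it is zero. So $\ell_Y$ is bounded, although each $\zeta_s$ has a zero. Thus Theorem~\ref{thm:exist}(a) needs acyclicity.
\end{example}

For compatible colourings, the criterion is linear and yields a formula. Put $\widehat\Acal=\bigoplus_s\Acal_s$ and
\[
\Ncal_s=\{b\in\Acal_s:\tr(ba^k)=0\text{ for all }a\in\widehat\Acal\text{ and }k\ge0\}.
\]
The coefficients of $\tr(ba^k)$ are sums over closed walks with prescribed colours. Taking $k=0$ shows that $\Ncal_s\subseteq\Lcal_s$. Equality holds for a DAG.

\begin{theorem}\label{thm:cyccomp}
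Let $(\Gcal,c)$ be a directed graph with a compatible colouring. Then $\ell_Y$ is bounded above if and only if $K_s(Y)\subseteq\Ncal_s$ for all $s$. Hence $\mlt_b$ is the largest index of a variable that occurs in one of the monomials $\lm(X_s)/\lm(X_{\Ncal_s})$.
\end{theorem}

In an uncoloured graph, the matrices in $\Acal_s$ have a single non-zero row. Every $d$-dimensional subspace then has leading monomial $x_1\cdots x_d$. So $\mlt_b$ is the maximum in-degree plus one, as in~\cite{DFKP}.

\subsection{Proofs of Theorems~\ref{thm:cycles} and~\ref{thm:cyccomp}}

By~\eqref{eq:profile}, $\ell_Y$ is bounded above if and only if there is a constant $C$ with
\begin{equation}\label{eq:ineq}
|\det a|\le C\prod_s\|P_saY\|^{\alpha_s}
\end{equation}
for all $a=\id-\Lambda$, $\Lambda\in\Lcal$. Both sides are continuous and homogeneous of degree $m$. So it is equivalent to require~\eqref{eq:ineq} on all of $\Acal$. The next argument is an analytic counterpart of the decomposition of products of linear ideals due to Conca and Herzog~\cite{CH}.

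\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
If $b\in Z_S(Y)$, the right side of~\eqref{eq:ineq} at $b+\varepsilon a$ is $O(|\varepsilon|^{\alpha_S})$ as $\varepsilon\to0$. So the condition is necessary.

Conversely, assume the condition. Number the vertex colours $1,\dots,q$ and put $d_j=\|P_jaY\|$. There are finitely many numberings, so it suffices to prove~\eqref{eq:ineq} on the region $d_1\le\dots\le d_q$.

Choose linear coordinates on $\Acal$ in blocks $1,\dots,q+1$. For $j\le q$, block $j$ consists of entries of $P_jaY$, chosen so that blocks $1,\dots,j$ form a basis of the span of the entries of $P_1aY,\dots,P_jaY$. Block $q+1$ completes the basis. Each coordinate in block $j\le q$ has absolute value at most $d_j$, and $Z_{\{1,\dots,j\}}(Y)$ is the zero set of the first $j$ blocks.

Consider a monomial of $\det a$ in these coordinates, of degree $\delta_j$ in block $j$. The divisibility condition gives
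\[
\gamma_j:=\sum_{i\le j}(\delta_i-\alpha_i)\ge0\qquad(1\le j\le q).
\]
The total degree is $m=\sum_i\alpha_i$, so $\gamma_q=0$ and $\delta_{q+1}=0$. If $d_1>0$, then
\[
\prod_{j\le q}d_j^{\delta_j-\alpha_j}=\prod_{j<q}(d_j/d_{j+1})^{\gamma_j}\le1 .
\]
Hence $\prod_jd_j^{\delta_j}\le\prod_jd_j^{\alpha_j}$, and by continuity in $(d_1,\dots,d_q)$ this also holds when $d_1=0$. Summing over the monomials gives~\eqref{eq:ineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyccomp}]
Both sides of~\eqref{eq:ineq} are homogeneous of degree $\alpha_s$ in each block $P_sa$. By compatibility, rescaling the blocks of the matrices $\id-\Lambda$ gives a dense subset of $\widehat\Acal$. So $\ell_Y$ is bounded above if and only if~\eqref{eq:ineq} holds on $\widehat\Acal$.

For small $a\in\widehat\Acal$, the derivative of $\det$ at $\id-a$ in the direction $b$ is
\[
\det(\id-a)\sum_{k\ge0}\tr(ba^k).
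\]
The summands are homogeneous of distinct degrees in $a$. So an element $b\in\Acal_s$ lies in $\Ncal_s$ if and only if this derivative vanishes identically on $\widehat\Acal$. Equivalently, $\det$ on $\widehat\Acal$ is invariant under translation by multiples of $b$.

Suppose that~\eqref{eq:ineq} holds, and let $b\in K_s(Y)$. For each $a\in\widehat\Acal$, the polynomial $\det(a+\varepsilon b)$ is bounded in $\varepsilon$, hence constant. So $b\in\Ncal_s$.

Conversely, suppose that $K_s(Y)\subseteq\Ncal_s$ for all $s$. Then $\det$ descends to $\bigoplus_s\Acal_s/K_s(Y)$. On the summand indexed by $s$, the function $\|P_saY\|$ is a norm and $\det$ is homogeneous of degree $\alpha_s$. Compactness of the product of the unit balls gives~\eqref{eq:ineq}.

The formula for $\mlt_b$ follows from Lemma~\ref{lem:quot}, applied to $\Ncal_s\subsetneq\Acal_s$.
\end{proof}

\end{document}
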